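\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dgm}{\mathrm{Dgm}}
\newcommand{\Hg}{\mathrm{H}}
\newcommand{\Born}{\mathrm{Born}}
\newcommand{\Dead}{\mathrm{Dead}}
\newcommand{\birth}{\mathbf{b}}
\newcommand{\death}{\mathbf{d}}
\newcommand{\Mch}{\mathbf{M}}
\DeclareMathOperator{\piv}{piv}

\title{Cellular Wasserstein Stability by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skraba and Turner proved that the $p$-Wasserstein distance between the persistence diagrams of two monotone functions on a finite CW-complex is at most the $\ell^p$ distance between the functions. Their proof deforms one function into the other and follows the persistence pairing through every change in the order of the cells. We give a proof which writes down the matching directly. One basis of the cycle space, adapted to the cycles of the first function and the boundaries of the second, labels the points of both diagrams, and the rank--nullity theorem bounds the cost of matching equal labels. The proof covers all $1\leq p\leq\infty$, in each degree and across degrees. It uses no interpolation, no pairing of cells and no triangle inequality.
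\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Persistence diagrams are useful in data analysis because they change little when the data changes little. This was first made precise using the bottleneck distance \cite{CEH}. For the $p$-Wasserstein distances the basic result is the Cellular Wasserstein Stability Theorem of Skraba and Turner.

\begin{theorem}[\cite{ST}]\label{thm:main}
Let $f,g:K\to\R$ be monotone functions on a finite CW-complex and let $1\leq p\leq\infty$. Then
\begin{enumerate}
\item[(i)] $W_p(\Dgm(f),\Dgm(g))\leq\|f-g\|_p$,
\item[(ii)] $W_p(\Dgm_k(f),\Dgm_k(g))\leq\big(\sum_{\dim\sigma\in\{k,k+1\}}|f(\sigma)-g(\sigma)|^p\big)^{1/p}$ for every $k$.
\end{enumerate}
\end{theorem}

Here and below, an $\ell^\infty$ sum is read as a maximum.

The difficulty in the theorem is to decide which point of $\Dgm(g)$ corresponds to a given point of $\Dgm(f)$. Cells cannot serve as labels, because the two filtrations pair them differently. In \cite{ST} the correspondence is found by passing through a sequence of intermediate filtrations, following an idea from \cite{vines}. We label the points by cycles instead. In a basis chosen with $f$ and $g$ both in view, the labels are correct for both diagrams at once, and what remains is a dimension count.

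This paper contributes the following.
\begin{enumerate}
\item An explicit common labelling of the two diagrams (Lemma~\ref{lem:label}).
\item A direct proof of Theorem~\ref{thm:main} from this labelling (Section~\ref{sec:cellular}). The only fact about persistence that it takes for granted is that a diagram is characterised by its rank function.
\item As a by-product, the same bound for every convex cost, with one matching serving for all of them (Section~\ref{sec:consequences}).
\end{enumerate}
Section~\ref{sec:existing} compares the argument with earlier ones and gives the sources of its ingredients.

\section{Preliminaries}\label{sec:preliminaries}
Fix a finite CW-complex $K$ and a field of coefficients. We identify a subcomplex with its set of cells, and write $n_k(S)$ for the number of $k$-cells in a set $S$. The cellular cycles $Z_k(L)$ and boundaries $B_k(L)$ of a subcomplex $L$ are subspaces of $Z_k(K)$ which grow with $L$. Both are zero for $k=-1$. The rank--nullity theorem for the boundary map of $L$ reads
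\begin{equation}\label{eq:nullity}
\dim Z_k(L)+\dim B_{k-1}(L)=n_k(L).
\end{equation}

A real function $h$ on the cells of $K$ is \emph{monotone} if each sublevel set $K^h_s=\{\sigma\mid h(\sigma)\leq s\}$ is a subcomplex. Norms of functions are taken over the cells, so that $\|h\|_p=(\sum_\sigma|h(\sigma)|^p)^{1/p}$.

For monotone $h$, the \emph{persistence diagram} $\Dgm_k(h)$ is the finite multiset with one point $(b,d)$, where $-\infty<b<d\leq\infty$, for each interval $[b,d)$ in the decomposition of the module $\{\Hg_k(K^h_s)\}_{s\in\R}$; see \cite{ZC}. For $s\leq t$, the rank of $\Hg_k(K^h_s)\to\Hg_k(K^h_t)$ is the number of intervals containing both $s$ and $t$. That is,
\begin{equation}\label{eq:rank}
\#\{(b,d)\in\Dgm_k(h)\mid b\leq s,\ d>t\}=\dim Z_k(K^h_s)-\dim\big(Z_k(K^h_s)\cap B_k(K^h_t)\big).
\end{equation}
By inclusion--exclusion, these counts determine a finite multiset of points with $b<d$. So \eqref{eq:rank} characterises $\Dgm_k(h)$.

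\begin{definition}
A \emph{matching} between two diagrams pairs some points of the first bijectively with some points of the second, and pairs all remaining points with the diagonal $\Delta$. Its \emph{$p$-cost} is $(\sum\|x-y\|_p^p)^{1/p}$, summed over the pairs $(x,y)$. Here $\|x-\Delta\|_p=\inf_{t\in\R}\|x-(t,t)\|_p$, and we adopt the convention $\infty-\infty=0$. The \emph{$p$-Wasserstein distance} $W_p$ is the least $p$-cost of a matching. The total distance is
$$W_p(\Dgm(f),\Dgm(g))=\Big(\sum_k W_p(\Dgm_k(f),\Dgm_k(g))^p\Big)^{1/p}.$$
\end{definition}

We also need a little linear algebra. The span of a set $I$ is denoted $\langle I\rangle$.

\begin{definition}
Let $V$ be a vector space with a finite, totally ordered basis $E$. The \emph{pivot} of a non-zero vector is the largest element of $E$ occurring in it with non-zero coefficient. For a subspace $U$, we write $\piv U\subseteq E$ for the set of pivots of its non-zero vectors.
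\end{definition}

Clearly $\piv U$ grows with $U$, and $\piv\langle I\rangle=I$ for every $I\subseteq E$, whatever the order. The next two lemmas are textbook facts. Each takes a few lines, and they are proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:pivot}
We have $|\piv U|=\dim U$. More generally, $|I\cap\piv U|=\dim(\langle I\rangle\cap U)$ for every initial segment $I$ of $E$.
\end{lemma}

\begin{lemma}\label{lem:basis}
Let $\mathcal U$ and $\mathcal W$ be two chains of subspaces of a finite dimensional space $V$. Then $V$ has a basis with two total orders, such that each member of $\mathcal U$ is spanned by an initial segment of the first order, and each member of $\mathcal W$ by an initial segment of the second.
\end{lemma}

\section{Existing proofs and their ingredients}\label{sec:existing}

\subsection{Proofs by interpolation}
The simplest earlier proof of Theorem~\ref{thm:main} that we know is the original one. It has four steps.
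\begin{enumerate}
\item[(a)] The persistence algorithm \cite{ELZ,ZC} pairs the cells. The pairing depends only on a total order, and it yields the diagram of every function compatible with that order.
\item[(b)] Hence the theorem holds for two functions compatible with a common order.
\item[(c)] The segment from $f$ to $g$ is cut wherever the values of two cells cross. Each closed piece is shown to admit a common order, including at its endpoints, where there are ties.
\item[(d)] The bounds on the pieces are added using the triangle inequality for $W_p$.
\end{enumerate}
This scheme goes back to the bottleneck stability proof of Cohen-Steiner, Edelsbrunner and Morozov \cite{vines}. It is also the scheme of the notes \cite{STnotes} on the case $p=\infty$, and of the version for presentations due to Bjerkevik and Lesnick \cite{BjL}. On a complex with $N$ cells it may pass through as many as $\binom N2$ intermediate filtrations, and the matching appears only as a composite.

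Our proof looks at no filtrations other than those of $f$ and $g$. Step (a) is replaced by Lemma~\ref{lem:label}, which is checked directly against \eqref{eq:rank} and already compares two arbitrary functions. There is therefore no special case (b), and steps (c) and (d) disappear. Ties need no attention. The cost of the matching comes from the three-line Lemma~\ref{lem:count} and two integrals in one variable.

\subsection{Induced matchings and image persistence}
The closest precedent for our labelling is the induced matching of Bauer and Lesnick \cite{BaL}. It links two barcodes through the image of a morphism, whose bars take their births from the source and their deaths from the target. When $g\leq f$, a basis adapted to the cycles of $f$ and the boundaries of $g$ is precisely what Bauer and Schmahl \cite{BS}, building on \cite{CEHM}, use to compute that image. We borrow this basis, drop the assumption $g\leq f$, and read from it the diagrams of $f$ and $g$ themselves.

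The stability results of \cite{BaL}, and their recent treatment by column reduction in \cite{Moy}, concern the bottleneck distance. Algebraic theories for finite $p$ are developed in \cite{AGRS,BSS} and in earlier versions of \cite{ST}. They have wider scope, but they require an analysis of monomorphisms and epimorphisms of persistence modules, which we do not need.

\subsection{Bounds for one coordinate}
Skraba, Thoppe and Yogeshwaran \cite{STY} proved $\ell^p$ stability for the multiset of birth times and, separately, for the multiset of death times. This does not give Theorem~\ref{thm:main}, since the two bijections need not send the ends of one bar to the ends of one bar. Our estimate is of the same one-dimensional kind, and it is the labelling that makes the two bijections agree.

The proof of Lemma~\ref{lem:count} is a version for sets of the observation of Crandall and Tartar \cite{CT} that a map preserving order and integrals is non-expansive in $L^1$. Li and Mathias \cite{LM} prove Lidskii's eigenvalue inequality in a similar way. The passage from the functions $\max\{r-c,0\}$ to other convex functions of $r$ is classical \cite{HLP}.

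\section{Cellular Wasserstein Stability}\label{sec:cellular}
Fix monotone functions $f,g:K\to\R$. The plan is to fix a set of labels and to say, for every subcomplex, which labels have been born in it and which have died. Any filtration then gives each label a birth time and a death time. We arrange for these times to be correct for $f$ and for $g$.

In each degree $k$, Lemma~\ref{lem:basis} provides a basis $E_k$ of $Z_k(K)$ with total orders $<_f$ and $<_g$ such that
\begin{itemize}
\item each cycle space $Z_k(K^f_s)$ is spanned by an initial segment of $<_f$,
\item each boundary space $B_k(K^g_t)$ is spanned by an initial segment of $<_g$.
\end{itemize}
Write $\piv_f$ and $\piv_g$ for pivots in these two orders. We read cycles in the order that came from boundaries, and boundaries in the order that came from cycles.

\begin{definition}\label{def:label}
For a subcomplex $L$, define subsets of $E_k$ by
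$$\Born_k(L)=\piv_g Z_k(L),\qquad \Dead_k(L)=\piv_f B_k(L).$$
For $h\in\{f,g\}$ and $e\in E_k$, with $\min\emptyset=\infty$, set
$$\birth_h(e)=\min\{s\mid e\in\Born_k(K^h_s)\},\qquad \death_h(e)=\min\{t\mid e\in\Dead_k(K^h_t)\}.$$
\end{definition}

Both sets grow with $L$ and are empty when $L$ is. As $\Born_k(K)=E_k$, all birth times are finite. The labels with infinite death time are those outside $\Dead_k(K)$, so they are the same for $f$ and $g$.

\begin{lemma}\label{lem:label}
Let $h\in\{f,g\}$. Then $\birth_h\leq\death_h$, and the points $(\birth_h(e),\death_h(e))$, $e\in E_k$, which lie off the diagonal form $\Dgm_k(h)$.
\end{lemma}
\begin{proof}
Let $s\leq t$, and put $Z=Z_k(K^h_s)$ and $B=B_k(K^h_t)$. We claim that
\begin{equation}\label{eq:meet}
|\piv_g Z\cap\piv_f B|=\dim(Z\cap B).
\end{equation}
If $h=f$, then $Z=\langle I\rangle$ for an initial segment $I$ of $<_f$. Hence $\piv_gZ=I$, and \eqref{eq:meet} is Lemma~\ref{lem:pivot} for the order $<_f$ and $U=B$. If $h=g$, then $B=\langle I\rangle$ for an initial segment $I$ of $<_g$. Hence $\piv_fB=I$, and \eqref{eq:meet} is Lemma~\ref{lem:pivot} for the order $<_g$ and $U=Z$.

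When $s=t$ we have $B\subseteq Z$, so \eqref{eq:meet} forces $\piv_fB\subseteq\piv_gZ$. This says that $\birth_h\leq\death_h$. For all $s\leq t$, equation \eqref{eq:meet} gives
$$\#\{e\in E_k\mid\birth_h(e)\leq s,\ \death_h(e)>t\}=|\piv_gZ\setminus\piv_fB|=\dim Z-\dim(Z\cap B).$$
Diagonal points are never counted on the left, so this is the characterisation \eqref{eq:rank}.
\end{proof}

The second lemma says that each cell accounts for at most one birth or death.

\begin{lemma}\label{lem:count}
For any two subcomplexes $L$ and $M$,
$$|\Born_k(L)\setminus\Born_k(M)|+|\Dead_{k-1}(L)\setminus\Dead_{k-1}(M)|\leq n_k(L\setminus M).$$
\end{lemma}
\begin{proof}
Replacing $M$ by $L\cap M$ preserves the right side and cannot decrease the left, so we may assume $M\subseteq L$. By Lemma~\ref{lem:pivot} the left side is then $\dim Z_k(L)-\dim Z_k(M)+\dim B_{k-1}(L)-\dim B_{k-1}(M)$, which equals $n_k(L)-n_k(M)$ by \eqref{eq:nullity}.
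\end{proof}

The theorem follows by integrating this inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $e\in E_k$, pair $(\birth_f(e),\death_f(e))$ with $(\birth_g(e),\death_g(e))$. Replace points on the diagonal by $\Delta$ and discard pairs $(\Delta,\Delta)$; this cannot raise the cost. By Lemma~\ref{lem:label} the result is a matching $\Mch_k$ between $\Dgm_k(f)$ and $\Dgm_k(g)$. Therefore
\begin{equation}\label{eq:cost}
W_p(\Dgm_k(f),\Dgm_k(g))\leq\Big(\sum_{e\in E_k}|\birth_f(e)-\birth_g(e)|^p+\sum_{e\in E_k}|\death_f(e)-\death_g(e)|^p\Big)^{1/p}.
\end{equation}

Let $c\geq0$. Lemma~\ref{lem:count} with $L=K^f_s$ and $M=K^g_{s+c}$ states that
\begin{multline*}
\#\{e\in E_k\mid\birth_f(e)\leq s<\birth_g(e)-c\}+\#\{e\in E_{k-1}\mid\death_f(e)\leq s<\death_g(e)-c\}\\
\leq\#\{\sigma\mid\dim\sigma=k,\ f(\sigma)\leq s<g(\sigma)-c\}.
\end{multline*}
Taking $L=K^g_s$ and $M=K^f_{s+c}$ gives the same statement with $f$ and $g$ exchanged. Add the two and integrate over $s\in\R$. For real $x$ and $y$, the intervals $[x,y-c)$ and $[y,x-c)$ have total length $\max\{|x-y|-c,0\}$, and infinite death times contribute nothing. We obtain
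\begin{equation}\label{eq:convex}
\sum_{e\in E_k}\varphi\big(|\birth_f(e)-\birth_g(e)|\big)+\sum_{e\in E_{k-1}}\varphi\big(|\death_f(e)-\death_g(e)|\big)\leq\sum_{\dim\sigma=k}\varphi\big(|f(\sigma)-g(\sigma)|\big)
\end{equation}
for $\varphi=\varphi_c$, where $\varphi_c(r)=\max\{r-c,0\}$.

For $r\geq0$ we have
$$r=\varphi_0(r)\qquad\text{and}\qquad r^p=p(p-1)\int_0^\infty\varphi_c(r)\,c^{p-2}\,dc\quad(1<p<\infty).$$
So \eqref{eq:convex} holds for $\varphi(r)=r^p$ whenever $1\leq p<\infty$. In view of \eqref{eq:cost}, summing it over all degrees gives (i), and summing it over the degrees $k$ and $k+1$ gives (ii).

For $p=\infty$, take $\varphi=\varphi_c$ with $c$ the largest value of $|f-g|$ on a $k$-cell, or $c=0$ if there are none. The right side of \eqref{eq:convex} vanishes, so births in degree $k$ and deaths in degree $k-1$ move by at most $c$. Both claims again follow from \eqref{eq:cost}.
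\end{proof}

\begin{remark}
A small example shows the role of the two orders. Let $K$ be the path with cells $u,v,w,uv,vw$, on which $f$ takes the values $0,2,1,3,4$ and $g$ takes the values $0,1,2,5,3$. In degree $0$ we may choose $e_1=u$, $e_2=w-u$ and $e_3=v-w$, with $e_1<_fe_2<_fe_3$ and $e_3<_ge_2<_ge_1$. The cycle $v-u=e_2+e_3$ has different pivots in the two orders. It bounds at time $3$ for $f$, giving $\death_f(e_3)=3$. It appears at time $1$ for $g$, giving $\birth_g(e_2)=1$. The three labels give the points $(0,\infty),(1,4),(2,3)$ for $f$ and $(0,\infty),(1,5),(2,3)$ for $g$. The two points labelled $e_2$ come from the pairs $(w,vw)$ and $(v,uv)$, which have no cell in common.
\end{remark}

\section{Consequences for other costs}\label{sec:consequences}
The matchings $\Mch_k$ were constructed without reference to $p$, and the proof gives a little more than was claimed.

\begin{corollary}
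Inequality \eqref{eq:convex} holds for every convex $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$.
\end{corollary}
\begin{proof}
Choose $0=c_0<\dots<c_m$ to include all the arguments of $\varphi$ in \eqref{eq:convex}. The piecewise linear interpolant of $\varphi$ at these points has non-negative, non-decreasing slopes. On $[0,c_m]$ it is therefore a non-negative combination of the $\varphi_{c_j}$, for each of which \eqref{eq:convex} holds.
\end{proof}

\begin{remark}
No topology was used beyond the cellular chain complex. The proof applies unchanged to any chain complex of vector spaces with a finite graded basis, if a subcomplex is taken to mean a subset of the basis whose span is closed under the differential.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGRS}
Jens Agerberg, Andrea Guidolin, Isaac Ren, and Martina Scolamiero.
\newblock Algebraic Wasserstein distances and stable homological invariants of data.
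\newblock arXiv:2301.06484, 2023.

\bibitem{BaL}
Ulrich Bauer and Michael Lesnick.
\newblock Induced matchings and the algebraic stability of persistence barcodes.
\newblock {\em Journal of Computational Geometry}, 6(2):162--191, 2015.

\bibitem{BS}
Ulrich Bauer and Maximilian Schmahl.
\newblock Efficient computation of image persistence.
\newblock arXiv:2201.04170, 2022.

\bibitem{BjL}
H{\aa}vard Bakke Bjerkevik and Michael Lesnick.
\newblock $\ell^p$-distances on multiparameter persistence modules.
\newblock arXiv:2106.13589, 2021.

\bibitem{BSS}
Peter Bubenik, Jonathan Scott, and Donald Stanley.
\newblock Exact weights, path metrics, and algebraic Wasserstein distances.
\newblock arXiv:1809.09654, 2018.

\bibitem{CEH}
David Cohen-Steiner, Herbert Edelsbrunner, and John Harer.
\newblock Stability of persistence diagrams.
\newblock {\em Discrete and Computational Geometry}, 37:103--120, 2007.

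\bibitem{CEHM}
David Cohen-Steiner, Herbert Edelsbrunner, John Harer, and Dmitriy Morozov.
\newblock Persistent homology for kernels, images, and cokernels.
\newblock In {\em Proceedings of the 20th ACM-SIAM Symposium on Discrete Algorithms}, pages 1011--1020, 2009.

\bibitem{vines}
David Cohen-Steiner, Herbert Edelsbrunner, and Dmitriy Morozov.
\newblock Vines and vineyards by updating persistence in linear time.
\newblock In {\em Proceedings of the 22nd Symposium on Computational Geometry}, pages 119--126, 2006.

\bibitem{CT}
Michael G. Crandall and Luc Tartar.
\newblock Some relations between nonexpansive and order preserving mappings.
\newblock {\em Proceedings of the American Mathematical Society}, 78(3):385--390, 1980.

\bibitem{ELZ}
Herbert Edelsbrunner, David Letscher, and Afra Zomorodian.
\newblock Topological persistence and simplification.
\newblock In {\em Proceedings of the 41st Symposium on Foundations of Computer Science}, pages 454--463, 2000.

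\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\newblock {\em Inequalities}.
\newblock Cambridge University Press, second edition, 1952.

\bibitem{LM}
Chi-Kwong Li and Roy Mathias.
\newblock The Lidskii--Mirsky--Wielandt theorem -- additive and multiplicative versions.
\newblock {\em Numerische Mathematik}, 81:377--413, 1999.

\bibitem{Moy}
Michael Moy.
\newblock Matrix algebra for persistence modules yields a proof of the isometry theorem.
\newblock arXiv:2608.18517, 2026.

\bibitem{STY}
Primoz Skraba, Gugan Thoppe, and D.~Yogeshwaran.
\newblock Randomly weighted $d$-complexes: minimal spanning acycles and persistence diagrams.
\newblock arXiv:1701.00239, 2017.

\bibitem{ST}
Primoz Skraba and Katharine Turner.
\newblock Wasserstein stability for persistence diagrams.
\newblock arXiv:2006.16824, 2020.

\bibitem{STnotes}
Primoz Skraba and Katharine Turner.
\newblock Notes on an elementary proof for the stability of persistence diagrams.
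\newblock arXiv:2103.10723, 2021.

\bibitem{ZC}
Afra Zomorodian and Gunnar Carlsson.
\newblock Computing persistent homology.
\newblock {\em Discrete and Computational Geometry}, 33(2):249--274, 2005.

\end{thebibliography}

\appendix
\section{Proofs for Section~\ref{sec:preliminaries}}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Write $E=\{e_1<\dots<e_n\}$. In passing from $i-1$ to $i$, the dimension of $\langle e_1,\dots,e_i\rangle\cap U$ rises by one if $e_i\in\piv U$ and is unchanged otherwise. Sum these increments over $I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
We may assume $V\in\mathcal W$. By extending bases along $\mathcal U$, choose a basis $v_1<\dots<v_n$ of $V$ such that each member of $\mathcal U$ is spanned by an initial segment. For each $i$, let $W^{(i)}$ be the smallest member of $\mathcal W$ containing a vector with pivot $v_i$, and let $e_i\in W^{(i)}$ be such a vector. Then $\langle e_1,\dots,e_i\rangle=\langle v_1,\dots,v_i\rangle$ for all $i$. So the $e_i$ form a basis, and the order of the indices serves as the first order.

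A member $W$ of $\mathcal W$ contains each $e_i$ with $W^{(i)}\subseteq W$. This condition is equivalent to $v_i\in\piv W$, so by Lemma~\ref{lem:pivot} there are $\dim W$ such $e_i$, and they span $W$. Sorting the $e_i$ by $\dim W^{(i)}$ gives the second order.
\end{proof}

\end{document}
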